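\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pbar}{\overline{\mathbb P}}

\title[A short proof of the CLT and MDP for Hawkes mean fields]
{A short proof of the fluctuation theorem and the moderate deviation principle for the mean fields of Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mean field of a large system of nonlinear Hawkes processes converges to the law of an inhomogeneous Poisson process. Gao, Gao and Zhu established a central limit theorem and a moderate deviation principle around this limit. We derive both theorems from one approximation by finite-dimensional sums of i.i.d.\ vectors. The proof needs no tightness argument and no change of measure. It gives the results in a stronger topology and without the smallness condition on the interaction.
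\end{abstract}

\maketitle

\section{Introduction}

A Hawkes process is a point process whose past points govern the rate of its future points. The linear model is due to Hawkes \cite{Hawkes} and the nonlinear one to Br\'emaud and Massouli\'e \cite{BM}, and both are in common use in seismology, neuroscience and finance. For their behavior over long times, see Bacry et al.\ \cite{Bacry} and Zhu \cite{Zhu} on central limit theorems, and Wang and Zhu \cite{WZ} on moderate deviations.

We are concerned with the regime, introduced by Delattre et al.\ \cite{DFH}, in which the time horizon is fixed and the number of components grows. Given independent Poisson random measures $\pi^i$ on $[0,\infty)^2$ with Lebesgue intensity, let
\begin{equation}\label{sde}
Z_t^{N,i}=\int_0^t\int_0^\infty \one_{\left\{z\leq\phi\left(\int_0^{s-}h(s-u)\,d\overline Z^N_u\right)\right\}}\pi^i(ds\,dz),\qquad 1\leq i\leq N,
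\end{equation}
where $\overline Z^N:=N^{-1}\sum_{i=1}^NZ^{N,i}$ is the \textit{mean process}. The \textit{mean field} is the empirical measure
$$
L^N_t:=\frac1N\sum_{i=1}^N\delta_{Z^{N,i}_t}
$$
on $\mathbb N:=\{0,1,2,\ldots\}$. By \cite{DFH}, it converges to the Poisson law $\mathcal L_t$ whose mean $m_t$ solves
\begin{equation}\label{mean}
m_t=\int_0^t\phi\left(\int_0^sh(s-u)\,dm_u\right)ds.
\end{equation}
Central limit theorems for the mean process appear in Gao and Zhu \cite{GZ18}, together with moderate deviations, and in Heesen and Stannat \cite{HS}. Large deviations of the mean field are the subject of \cite{GZ23}. Related results are known for age-dependent Hawkes processes \cite{Chevallier}, for interacting Markov jump processes \cite{BW}, and for space-time Hawkes processes \cite{GWZ}.

The fluctuation theorem and the moderate deviation principle for $L^N$ were obtained by Gao, Gao and Zhu \cite{GGZ}. Their argument begins with exponential moment estimates for the interacting system. It then establishes tightness and exponential tightness, bounds probabilities from above by exponential martingales, and bounds them from below through a law of large numbers for perturbed Hawkes processes.

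We give a shorter proof, in which these steps do not occur. All components of \eqref{sde} have the same compensator. When this compensator is used as a clock they become independent Poisson processes, so the noise that drives $L^N$ is a sum of i.i.d.\ martingales. One exponential inequality for such sums, combined with Gronwall's inequality, shows that the rescaled mean field is close to a linear image of a sum of i.i.d.\ vectors in $\mathbb R^d$ (Proposition~\ref{approx}). The same estimate serves for both scalings. The two theorems then follow from the central limit theorem and the G\"artner--Ellis theorem in $\mathbb R^d$. No result of \cite{GGZ}, and no limit theorem for Hawkes processes, is used.

The individual tools are not new. The time change is Meyer's \cite{Meyer}, and its use in limit theorems is Kurtz's method \cite[Chapters 6 and 11]{EK}, which Pfaffelhuber et al.\ \cite{PRS} applied to mean-field Hawkes processes. Heesen and Stannat \cite{HS} avoid tightness for the mean process by treating its fluctuation as the solution of a Volterra equation driven by a martingale, and our linearization is in the same spirit. The exponential inequality is proved by Yurinskii's method \cite{Yurinskii}. Finite-dimensional approximation is a standard route to moderate deviations in Banach spaces; see de Acosta \cite{deAcosta} and Ledoux \cite{Ledoux}. The rate function is identified by the usual Riesz representation argument, as in \cite{GGZ}.

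Section~\ref{sec:main} contains the statements, and Section~\ref{sec:approx} the approximation. From it we deduce the fluctuation theorem in Section~\ref{sec:clt} and the moderate deviation principle in Section~\ref{sec:mdp}. Section~\ref{sec:cor} treats the mean process.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

Fix any $T>0$. We make two assumptions.
\begin{itemize}
\item[(H.1).] $h:[0,\infty)\to[0,\infty)$ is differentiable and $h'$ is locally bounded.
\item[(H.2).] $\phi:[0,\infty)\to(0,\infty)$ is Lipschitz and continuously differentiable.
\end{itemize}
Both follow from the assumptions of \cite{GGZ}. That paper also requires that $\phi'$ be uniformly continuous and that $\alpha\|h\|_{L^1[0,T]}<1$, where $\alpha$ is the Lipschitz constant of $\phi$.

Under (H.1) and (H.2), the system \eqref{sde} has a unique non-explosive solution, and \eqref{mean} has a unique non-decreasing locally bounded solution \cite{DFH}. The functions
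$$
\lambda_t:=\phi\left(\int_0^th(t-s)\,dm_s\right),\qquad
\beta_t:=\phi'\left(\int_0^th(t-s)\,dm_s\right)
$$
are continuous, and $dm_t/dt=\lambda_t>0$.

\subsubsection*{The path spaces}
For $\psi:\mathbb N\to\mathbb R$, put $\nabla\psi(x):=\psi(x+1)-\psi(x)$ and $\|\psi\|_{lip}:=|\psi(0)|+\sup_x|\nabla\psi(x)|$. Let $C^{lip}(\mathbb N)$ be the Banach space on which this norm is finite, and let $\mathbb H^{-1}(\mathbb N)$ be its dual. The space $D([0,T],\mathbb H^{-1}(\mathbb N))$ of \cite{GGZ} consists of the paths $\mu$ for which $t\mapsto\<\mu_t,\psi\>$ is c\`adl\`ag for each $\psi\in C^{lip}(\mathbb N)$. Its topology is given by the seminorms $\sup_{t\leq T}|\<\mu_t,\psi\>|$.

We shall work in a smaller space. Let $\mathcal M$ be the Banach space of signed measures on $\mathbb N$ with
$$
\|\mu\|:=\sum_{x\in\mathbb N}(1+x)|\mu(x)|<\infty.
$$
For an $\mathcal M$-valued path write $\|\mu\|_t:=\sup_{s\leq t}\|\mu_s\|$. Let $\mathbb D$ be the Banach space of c\`adl\`ag paths $[0,T]\to\mathcal M$ with the norm $\|\cdot\|_T$. Since $|\<\mu,\psi\>|\leq\|\mu\|\,\|\psi\|_{lip}$, the inclusion $\mathbb D\subset D([0,T],\mathbb H^{-1}(\mathbb N))$ is continuous.

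\subsubsection*{The linearized equation}
Let $C^{1,lip}$ be the set of functions $\varphi$ on $[0,T]\times\mathbb N$ that are continuously differentiable in $t$ and satisfy $\sup_t(\|\varphi(t)\|_{lip}+\|\partial_t\varphi(t)\|_{lip})<\infty$. With $\ell(x):=x$, set
\begin{equation}\label{H}
(H\mu)_t:=\int_0^th(t-s)\,d\<\mu_s,\ell\>
=h(0)\<\mu_t,\ell\>+\int_0^th'(t-s)\<\mu_s,\ell\>\,ds.
\end{equation}
The last expression comes from integration by parts, and it defines $H\mu$ for a general path. For $\varphi\in C^{1,lip}$ put
\begin{equation}\label{Upsilon}
\begin{aligned}
\Upsilon_\mu(\varphi):={}&\<\mu_T,\varphi(T)\>-\int_0^T\<\mu_t,\partial_t\varphi(t)\>\,dt\\
&-\int_0^T\Big(\lambda_t\<\mu_t,\nabla\varphi(t)\>+\beta_t(H\mu)_t\<\mathcal L_t,\nabla\varphi(t)\>\Big)dt.
\end{aligned}
\end{equation}

\subsubsection*{Weak convergence and large deviations}
As usual for uniform topologies, the path spaces carry the $\sigma$-field generated by the maps $\mu\mapsto\<\mu_t,\psi\>$. Weak convergence means convergence of the expectations of bounded, continuous, measurable functions. A sequence $V^N$ satisfies the large deviation principle (LDP) with speed $b_N$ and lower semicontinuous rate function $I$ if, for every measurable set $A$ with interior $A^o$ and closure $\overline A$,
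$$
-\inf_{A^o}I\leq\liminf_{N\to\infty}\frac{\log\mathbb P(V^N\in A)}{b_N}
\leq\limsup_{N\to\infty}\frac{\log\mathbb P(V^N\in A)}{b_N}\leq-\inf_{\overline A}I.
$$
The rate function is good if its level sets are compact.

\subsection{Main results}

Let $a(N)>0$ satisfy $a(N)\to\infty$ and $a(N)/\sqrt N\to0$, and define
$$
\widehat L^N:=\sqrt N\,(L^N-\mathcal L),\qquad \widetilde L^N:=\frac{\sqrt N}{a(N)}(L^N-\mathcal L).
$$
The next two theorems contain Theorems 2.1 and 2.2 of \cite{GGZ}.

\begin{thm}[Fluctuations]\label{CLT}
Assume (H.1) and (H.2), and let $B(x)$, $x\in\mathbb N$, be independent standard Brownian motions. The equation
\begin{equation}\label{limit}
\Upsilon_X(\varphi)=\sum_{x\in\mathbb N}\int_0^T\sqrt{\lambda_t\mathcal L_t(x)}\,\nabla\varphi(t,x)\,dB_t(x),\qquad\varphi\in C^{1,lip},
\end{equation}
has a unique solution $X$, which is a continuous $\mathcal M$-valued Gaussian process. Moreover, $\widehat L^N$ converges weakly to $X$ in $\mathbb D$, and hence in $D([0,T],\mathbb H^{-1}(\mathbb N))$.
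\end{thm}

\begin{thm}[Moderate deviations]\label{MDP}
Assume (H.1) and (H.2). Both in $\mathbb D$ and in $D([0,T],\mathbb H^{-1}(\mathbb N))$, the sequence $\widetilde L^N$ satisfies the LDP with speed $a^2(N)$ and good rate function
\begin{equation}\label{rate}
I(\mu):=\sup_{\varphi\in C^{1,lip}}\left\{\Upsilon_\mu(\varphi)-\frac12\int_0^T\lambda_t\<\mathcal L_t,(\nabla\varphi(t))^2\>\,dt\right\}.
\end{equation}
\end{thm}

\begin{rmk}
In \cite{GGZ} the elements of $\mathbb H^{-1}(\mathbb N)$ are identified with measures, although the full dual also contains other functionals. The theorems hold under either reading, because the processes and all paths of finite rate lie in $\mathbb D$. For a path that is not measure-valued, \eqref{limit} and \eqref{rate} refer to those $\varphi$ for which the integrals in \eqref{Upsilon} exist. These always include the linear span $\mathcal T$ of the functions $t^n\psi(x)$, $n\geq0$, $\psi\in C^{lip}(\mathbb N)$.
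\end{rmk}

The results for the mean process in \cite{GZ18,HS,GGZ} follow by pairing with $\ell$.

\begin{cor}[The mean process]\label{cor}
Assume (H.1) and (H.2). In $D([0,T],\mathbb R)$, the process $\sqrt N(\overline Z^N-m)$ converges weakly to the solution of
$$
\overline X_t=\int_0^t\beta_s\int_0^sh(s-u)\,d\overline X_u\,ds+\int_0^t\sqrt{\lambda_s}\,d\overline B_s,
$$
where $\overline B$ is a standard Brownian motion. The process $\sqrt N(\overline Z^N-m)/a(N)$ satisfies the LDP with speed $a^2(N)$ and rate function
$$
J(\eta)=\frac12\int_0^T\frac1{\lambda_t}\left(\dot\eta_t-\beta_t\int_0^th(t-s)\,d\eta_s\right)^2dt
$$
for absolutely continuous $\eta$ with $\eta_0=0$, and $J(\eta)=\infty$ for all other $\eta$.
\end{cor}

\section{Approximation by Sums of Independent Vectors}\label{sec:approx}

In this section the two scalings are treated together. Put $a_N:=1$ for Theorem~\ref{CLT} and $a_N:=a(N)$ for Theorem~\ref{MDP}, and set
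$$
\varepsilon_N:=a_N/\sqrt N\to0,\qquad X^N:=(L^N-\mathcal L)/\varepsilon_N.
$$
We may assume that $a_N\geq1$. For a sequence of events $A_N$, write
$$
\Pbar(A_N):=\limsup_{N\to\infty}\mathbb P(A_N)^{1/a_N^2}.
$$
Since $y\mapsto y^{1/a_N^2}$ is subadditive, $\Pbar$ is finitely subadditive.

\subsection{The common clock}

We use the following theorem of Meyer \cite{Meyer}; see also \cite{BN}. \emph{If finitely many counting processes without common jumps have continuous compensators that tend to infinity, then the processes obtained by composing each with the inverse of its compensator are independent Poisson processes of rate one.}

On $[0,T]$, every $Z^{N,i}$ has the compensator
$$
\Lambda^N_t:=\int_0^t\lambda^N_s\,ds,\qquad\lambda^N_s:=\phi\big((HL^N)_s\big)>0.
$$
After time $T$ we replace the rate in \eqref{sde} by $1$, so that the compensator tends to infinity. Meyer's theorem gives independent rate-one Poisson processes $P^1,\ldots,P^N$ with
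\begin{equation}\label{clock}
Z^{N,i}_t=P^i_{\Lambda^N_t},\qquad t\leq T.
\end{equation}

Define $\nabla^*\mu(x):=\mu(x-1)-\mu(x)$, with the convention $\mu(-1)=0$. Then $\<\nabla^*\mu,\psi\>=\<\mu,\nabla\psi\>$ and $\|\nabla^*\mu\|\leq3\|\mu\|$. Consider the $\mathcal M$-valued processes
\begin{equation}\label{Y}
Y^i_u:=\delta_{P^i_u}-\delta_0-\int_0^u\nabla^*\delta_{P^i_v}\,dv,\qquad
W^N_u:=\frac1{a_N\sqrt N}\sum_{i=1}^NY^i_u.
\end{equation}
The $Y^i$ are i.i.d., and their law does not depend on $N$. Since $\|Y^i\|_u\leq(2+3u)(1+P^i_u)$, the variable $\|Y^i\|_u$ has all exponential moments. Each coordinate
$$
Y^i_u(x)=\int_0^u\nabla\one_{\{x\}}(P^i_{v-})\,(dP^i_v-dv)
$$
is a centered martingale. Writing $p_v$ for the Poisson law with mean $v$, we have
\begin{equation}\label{cov}
\mathbb E\big[Y^i_u(x)Y^i_{u'}(x')\big]=\int_0^{u\wedge u'}\<p_v,\nabla\one_{\{x\}}\nabla\one_{\{x'\}}\>\,dv.
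\end{equation}

Average \eqref{Y} over $i$, evaluate at $u=\Lambda^N_t$, and use \eqref{clock}. This gives
\begin{equation}\label{LN}
L^N_t=\delta_0+\int_0^t\lambda^N_s\nabla^*L^N_s\,ds+\varepsilon_NW^N_{\Lambda^N_t}.
\end{equation}
Taking expectations in \eqref{Y} at $u=m_t$ gives $\mathcal L_t=\delta_0+\int_0^t\lambda_s\nabla^*\mathcal L_s\,ds$. Subtracting, we obtain
\begin{equation}\label{XN}
X^N_t=\int_0^t\left(\lambda_s\nabla^*X^N_s+\frac{\lambda^N_s-\lambda_s}{\varepsilon_N}\nabla^*L^N_s\right)ds+W^N_{\Lambda^N_t}.
\end{equation}

\subsection{An exponential estimate}

Set
$$
q(x):=(1+x)\sup_{v\leq2m_T}\big(p_v(x-1)+p_v(x)\big)^{1/2},\qquad Q_k:=\sum_{x\geq k}q(x).
$$
Because $p_v(x)\leq v^x/x!$, we have $Q_0<\infty$ and $Q_k\to0$. The next lemma is the only tail estimate that we need, and it involves the Poisson processes alone.

\begin{lem}\label{exp}
Let $A\subset\mathbb N$ be nonempty, let $0\leq u<v\leq2m_T$, and put $\sigma:=\sqrt{v-u}\sum_{x\in A}q(x)$. For every $r>0$,
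$$
\Pbar\left(\sup_{u\leq s\leq v}\big\|\one_A(W^N_s-W^N_u)\big\|\geq r\right)\leq e^{3-r/\sigma}.
$$
\end{lem}

\begin{proof}
Put $\Delta_i:=\one_A(Y^i_v-Y^i_u)$ and $\xi:=\|\Delta_1+\cdots+\Delta_N\|$. By \eqref{cov},
$$
\sum_x(1+x)\big(\mathbb E\Delta_i(x)^2\big)^{1/2}\leq\sigma.
$$
Minkowski's inequality gives $\mathbb E\|\Delta_i\|^2\leq\sigma^2$. The $\Delta_i(x)$ are centered and independent in $i$, so the Cauchy--Schwarz inequality gives $\mathbb E\xi\leq\sqrt N\sigma$.

Let $\mathcal G_i$ be generated by $\Delta_1,\ldots,\Delta_i$, and let $d_i:=\mathbb E(\xi\,|\,\mathcal G_i)-\mathbb E(\xi\,|\,\mathcal G_{i-1})$. Deleting $\Delta_i$ from the sum changes $\xi$ by at most $\|\Delta_i\|$. The resulting norm has the same conditional expectation given $\mathcal G_i$ as given $\mathcal G_{i-1}$. Hence
$$
|d_i|\leq D_i:=\|\Delta_i\|+\mathbb E\|\Delta_i\|,
$$
where $D_i$ is independent of $\mathcal G_{i-1}$ and $\mathbb ED_i^2\leq4\sigma^2$. From $e^y\leq1+y+\frac12y^2e^{|y|}$ we get, for $\theta>0$,
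$$
\mathbb E(e^{\theta d_i}\,|\,\mathcal G_{i-1})\leq1+\tfrac12\theta^2\,\mathbb E\big(D_1^2e^{\theta D_1}\big).
$$
Take $\theta=\varepsilon_N/\sigma$, which tends to $0$. Since $\xi=\mathbb E\xi+\sum_id_i$ and $D_1$ has all exponential moments,
$$
\mathbb Ee^{\theta\xi}\leq\exp\left\{\theta\sqrt N\sigma+\tfrac12N\theta^2\big(4\sigma^2+o(1)\big)\right\}\leq e^{(3+o(1))a_N^2}.
$$
The process $s\mapsto\|\one_A(W^N_s-W^N_u)\|$ is a weighted sum of absolute values of martingales, and thus a submartingale. Its value at $s=v$ is $\sigma\theta\xi/a_N^2$. By Doob's inequality, the probability in the statement is at most $e^{-a_N^2r/\sigma}\,\mathbb Ee^{\theta\xi}$, which proves the lemma.
\end{proof}

\subsection{Linearization}

Define a linear operator on $\mathbb D$ by
$$
(\mathcal A\mu)_t:=\int_0^t\big(\lambda_s\nabla^*\mu_s+\beta_s(H\mu)_s\nabla^*\mathcal L_s\big)\,ds.
$$
By \eqref{H} there is a constant $C$ with $|(H\mu)_t|\leq C\|\mu\|_t$ and $\|\mathcal A\mu\|_t\leq C\int_0^t\|\mu\|_s\,ds$. Therefore $\|\mathcal A^n\|\leq(CT)^n/n!$, and
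$$
\Gamma:=(\mathrm{Id}-\mathcal A)^{-1}=\sum_{n\geq0}\mathcal A^n
$$
is a bounded operator on $\mathbb D$. The following lemma is a pathwise statement.

\begin{lem}\label{lin}
Fix $b>m_T$ and $r>0$. There are deterministic numbers $\eta_N\to0$ such that, for all large $N$, on the event $\{\|W^N\|_b\leq r\}$,
$$
\sup_{t\leq T}|\Lambda^N_t-m_t|\leq\eta_N,\qquad
\big\|X^N-\Gamma(W^N\circ\Lambda^N)\big\|_T\leq\eta_N.
$$
\end{lem}

\begin{proof}
Below, $C$ denotes deterministic constants that may depend on $b$ and $r$ but not on $N$. Let $\tau:=\sup\{t\leq T:\Lambda^N_t\leq b\}$. Pairing \eqref{LN} with $1+\ell$ shows that $\|L^N_t\|\leq1+b+\varepsilon_Nr\leq C$ for $t\leq\tau$. Since $\phi$ is Lipschitz,
\begin{equation}\label{lip}
|\lambda^N_s-\lambda_s|=\big|\phi\big((H\mathcal L)_s+\varepsilon_N(HX^N)_s\big)-\phi\big((H\mathcal L)_s\big)\big|\leq C\varepsilon_N\|X^N\|_s.
\end{equation}
Thus \eqref{XN} gives $\|X^N\|_t\leq r+C\int_0^t\|X^N\|_s\,ds$ for $t\leq\tau$, and $\|X^N\|_\tau\leq C$ by Gronwall's inequality. By \eqref{lip}, $|\Lambda^N_t-m_t|\leq C\varepsilon_N$ on $[0,\tau]$. For large $N$ this forces $\Lambda^N_\tau<b$, so $\tau=T$ and the first bound follows.

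We now know that $HX^N$ is bounded by $C$ on $[0,T]$. As $\phi'$ is uniformly continuous on bounded sets,
$$
\frac{\lambda^N_s-\lambda_s}{\varepsilon_N}=\beta_s(HX^N)_s+o(1),\qquad\|L^N_s-\mathcal L_s\|\leq C\varepsilon_N,
$$
where $o(1)$ has a deterministic bound, uniform in $s\leq T$. So \eqref{XN} becomes $X^N=\mathcal AX^N+W^N\circ\Lambda^N+o(1)$ in $\mathbb D$. Applying $\Gamma$ yields the second bound.
\end{proof}

\subsection{The finite-dimensional approximation}

For $k\geq1$ put $u_j:=jm_T/k$, $0\leq j\leq k+1$, and define $0=t_0<\cdots<t_k=T$ by $m_{t_j}=u_j$. For $w\in\mathbb D$ let
$$
(\Pi_kw)_t(x):=w_{t_j}(x)\one_{\{x<k\}},\qquad\text{where $j$ is the largest index with $t_j\leq t$,}
$$
and set
$$
V^N_k:=\Gamma\Pi_k(W^N\circ m).
$$
This is a fixed linear function of the vector
\begin{equation}\label{zeta}
\zeta^N:=\big(W^N_{u_j}(x)\big)_{j\leq k,\,x<k}=\frac1{a_N\sqrt N}\sum_{i=1}^N\big(Y^i_{u_j}(x)\big)_{j\leq k,\,x<k}\in\mathbb R^d,
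\end{equation}
where $d=k(k+1)$. The summands are i.i.d.\ and centered, and they have all exponential moments.

\begin{prop}\label{approx}
For every $\delta>0$,
$$
e_k(\delta):=\Pbar\big(\|X^N-V^N_k\|_T>\delta\big)\longrightarrow0\qquad\text{as }k\to\infty.
$$
\end{prop}

\begin{proof}
Put $\rho:=\delta/(4\|\Gamma\|)$, and let $\Omega_{N,k}$ be the event on which
$$
\max_{0\leq j\leq k}\ \sup_{u_j\leq u\leq u_{j+1}}\|W^N_u-W^N_{u_j}\|<\rho
\quad\text{and}\quad
\sup_{u\leq m_T}\|\one_{[k,\infty)}W^N_u\|<\rho.
$$
By Lemma~\ref{exp},
$$
\Pbar(\Omega_{N,k}^c)\leq(k+1)\exp\left\{3-\frac{\rho\sqrt k}{Q_0\sqrt{m_T}}\right\}+\exp\left\{3-\frac{\rho}{Q_k\sqrt{m_T}}\right\},
$$
which tends to $0$ as $k\to\infty$.

Now fix $k$. On $\Omega_{N,k}$, Lemma~\ref{lin} applies with $b=u_{k+1}$ and $r=(k+1)\rho$. Take $N$ so large that $\eta_N\leq\min\{m_T/k,\delta/4\}$. Let $t\leq T$, and let $j$ be the largest index with $t_j\leq t$. Then $\Lambda^N_t$ lies in $[0,u_{k+1}]\cap[u_j-m_T/k,\,u_j+2m_T/k]$, so $\|W^N_{\Lambda^N_t}-W^N_{u_j}\|\leq2\rho$. Discarding the coordinates $x\geq k$ of $W^N_{u_j}$ costs at most a further $\rho$. Hence $\|W^N\circ\Lambda^N-\Pi_k(W^N\circ m)\|_T\leq3\rho$, and
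$$
\|X^N-V^N_k\|_T\leq\eta_N+3\rho\|\Gamma\|\leq\delta.
$$
Thus $e_k(\delta)\leq\Pbar(\Omega_{N,k}^c)$.
\end{proof}

We shall use the proposition in the following form. If $A\subset\mathbb D$ is measurable and $A^\delta$ is the closed $\delta$-neighborhood of $A$, then
\begin{equation}\label{compare}
\mathbb P(X^N\in A)\leq\mathbb P(V^N_k\in A^\delta)+\mathbb P\big(\|X^N-V^N_k\|_T>\delta\big).
\end{equation}

\section{Fluctuations of the Mean Fields}\label{sec:clt}

We first relate $\Gamma$ to the weak formulation \eqref{Upsilon}. The next lemma is also used in Section~\ref{sec:mdp}.

\begin{lem}\label{weak}
(1). For $w\in\mathbb D$ and $\varphi\in C^{1,lip}$,
\begin{equation}\label{parts}
\Upsilon_{\Gamma w}(\varphi)=\sum_{x\in\mathbb N}\left(w_T(x)\varphi(T,x)-\int_0^Tw_t(x)\partial_t\varphi(t,x)\,dt\right).
\end{equation}

(2). Let $\mu\in D([0,T],\mathbb H^{-1}(\mathbb N))$, and let $\Psi\subset C^{lip}(\mathbb N)$ contain $\ell$ and be stable under $\nabla$. If $\Upsilon_\mu(t^n\psi)=0$ for all $n\geq0$ and $\psi\in\Psi$, then $\<\mu_t,\psi\>=0$ for all $t\leq T$ and $\psi\in\Psi$.
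\end{lem}

\begin{proof}
(1). Let $\mu=\Gamma w$. The last integral in \eqref{Upsilon} equals
$$
\int_0^T\<\partial_t(\mathcal A\mu)_t,\varphi(t)\>\,dt=\<(\mathcal A\mu)_T,\varphi(T)\>-\int_0^T\<(\mathcal A\mu)_t,\partial_t\varphi(t)\>\,dt.
$$
Here we integrated by parts for each $x$. Sums and integrals commute because $|\varphi|+|\partial_t\varphi|\leq C(1+x)$. Since $\mu-\mathcal A\mu=w$, we get \eqref{parts}.

(2). For $\psi\in\Psi$ consider the c\`adl\`ag function
$$
z_t:=\<\mu_t,\psi\>-\int_0^t\Big(\lambda_s\<\mu_s,\nabla\psi\>+\beta_s(H\mu)_s\<\mathcal L_s,\nabla\psi\>\Big)ds.
$$
Integration by parts gives $\Upsilon_\mu(\psi)=z_T$ and $\Upsilon_\mu(t^n\psi)=T^nz_T-n\int_0^Tt^{n-1}z_t\,dt$ for $n\geq1$. So $z_T=0$ and $z$ is orthogonal to all polynomials. By right-continuity, $z\equiv0$.

Let $c(t)$ be the least constant such that $|\<\mu_s,\psi\>|\leq c(t)\|\psi\|_{lip}$ for all $s\leq t$ and $\psi\in\Psi$. It is finite by the uniform boundedness principle. We have $\|\nabla\psi\|_{lip}\leq3\|\psi\|_{lip}$ and $|(H\mu)_s|\leq Cc(s)$, so $z\equiv0$ implies $c(t)\leq C\int_0^tc(s)\,ds$. By Gronwall's inequality, $c\equiv0$.
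\end{proof}

Let $\mathbb L^2$ be the Hilbert space of functions on $[0,T]\times\mathbb N$ with scalar product
$$
[f,g]:=\int_0^T\lambda_t\<\mathcal L_t,f(t)g(t)\>\,dt,
$$
and put $f_{t,x}(s,y):=\one_{[0,t]}(s)\nabla\one_{\{x\}}(y)$. Recall that $\mathcal L_s=p_{m_s}$. The substitution $v=m_s$ in \eqref{cov} and the definition of $q$ give
\begin{gather}
\mathbb E\big[Y^i_{m_t}(x)Y^i_{m_{t'}}(x')\big]=[f_{t,x},f_{t',x'}],\label{gram}\\
(1+x)\|f_{t,x}-f_{s,x}\|_{\mathbb L^2}\leq q(x)\sqrt{|m_t-m_s|}.\label{fbound}
\end{gather}
By \eqref{fbound}, for $\varphi\in C^{1,lip}$ the series
\begin{equation}\label{series}
\sum_{x\in\mathbb N}\varphi(\cdot,x)\nabla\one_{\{x\}}=\nabla\varphi
\end{equation}
converges absolutely in $\mathbb L^2$.

\begin{proof}[Proof of Theorem~\ref{CLT}]
The Wiener integral
$$
\mathbb W(f):=\sum_y\int_0^T\sqrt{\lambda_s\mathcal L_s(y)}\,f(s,y)\,dB_s(y)
$$
is an isometry from $\mathbb L^2$ into $L^2(\mathbb P)$. Each $G_t(x):=\mathbb W(f_{t,x})$ is a continuous martingale. By Doob's inequality and \eqref{fbound},
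$$
\mathbb E\sum_x(1+x)\sup_{t\leq T}|G_t(x)|\leq2Q_0\sqrt{m_T}.
$$
By dominated convergence, almost surely $G$ is a continuous $\mathcal M$-valued path and $\|\Pi_kG-G\|_T\to0$. Define $X:=\Gamma G$. It is Gaussian, and it is continuous because $X=G+\mathcal AX$.

For $w=G$, the term with index $x$ in \eqref{parts} equals $\mathbb W(\varphi(\cdot,x)\nabla\one_{\{x\}})$, by integration by parts. Thus \eqref{series} gives $\Upsilon_X(\varphi)=\mathbb W(\nabla\varphi)$ almost surely, which is \eqref{limit}. If $X'$ is another solution and $\psi\in C^{lip}(\mathbb N)$, apply Lemma~\ref{weak}(2) to $X'-X$ with the countable set $\Psi=\{\nabla^n\psi,\nabla^n\ell:n\geq0\}$. It shows that $\<X',\psi\>$ and $\<X,\psi\>$ are indistinguishable.

Now take $a_N=1$. By \eqref{gram} and the central limit theorem in $\mathbb R^d$, the vector $\zeta^N$ in \eqref{zeta} converges in law to $(G_{t_j}(x))_{j\leq k,\,x<k}$. So $V^N_k$ converges in law to $\Gamma\Pi_kG$, and \eqref{compare} yields
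$$
\limsup_{N\to\infty}\mathbb P(\widehat L^N\in A)\leq\mathbb P(\Gamma\Pi_kG\in A^\delta)+e_k(\delta).
$$
Let $k\to\infty$, using Proposition~\ref{approx} and the almost sure convergence $\Gamma\Pi_kG\to X$, and then let $\delta\to0$. We obtain $\limsup_N\mathbb P(\widehat L^N\in A)\leq\mathbb P(X\in\overline A)$. Applied to the sets $\{\pm F\geq c\}$ for a bounded, continuous, measurable function $F$, and integrated in $c$, this gives $\mathbb EF(\widehat L^N)\to\mathbb EF(X)$.
\end{proof}

\section{Moderate Deviations of the Mean Fields}\label{sec:mdp}

In this section $a_N=a(N)$. We identify the rate function and then transfer the two bounds from $V^N_k$ to $\widetilde L^N$.

\subsection{The rate function}

For $g\in\mathbb L^2$ define $(Kg)_t(x):=[g,f_{t,x}]$. By \eqref{fbound}, $K$ is a bounded operator from $\mathbb L^2$ into $\mathbb D$, and
\begin{equation}\label{Kapprox}
\|\Pi_kK-K\|\leq\sqrt{m_T}\left(\frac{Q_0}{\sqrt k}+Q_k\right)\longrightarrow0.
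\end{equation}

\begin{lem}\label{ratelem}
We have $I(\Gamma Kg)=\frac12\|g\|_{\mathbb L^2}^2$ for $g\in\mathbb L^2$, and $I=\infty$ at every other path in $D([0,T],\mathbb H^{-1}(\mathbb N))$. The level sets of $I$ are compact in $\mathbb D$.
\end{lem}

\begin{proof}
For $w=Kg$, the term with index $x$ in \eqref{parts} equals $[g,\varphi(\cdot,x)\nabla\one_{\{x\}}]$. By \eqref{series},
\begin{equation}\label{control}
\Upsilon_{\Gamma Kg}(\varphi)=[g,\nabla\varphi],\qquad\varphi\in C^{1,lip}.
\end{equation}
The space $\nabla\mathcal T$ contains all functions $t^n\one_{\{x\}}$, so it is dense in $\mathbb L^2$. Hence
$$
I(\Gamma Kg)=\sup_\varphi\left\{[g,\nabla\varphi]-\tfrac12\|\nabla\varphi\|_{\mathbb L^2}^2\right\}=\tfrac12\|g\|_{\mathbb L^2}^2.
$$

Conversely, let $I(\mu)<\infty$. Replacing $\varphi$ by its multiples in \eqref{rate} gives $\Upsilon_\mu(\varphi)^2\leq2I(\mu)\|\nabla\varphi\|_{\mathbb L^2}^2$ for $\varphi\in\mathcal T$. By the Riesz theorem there is $g\in\mathbb L^2$ with $\Upsilon_\mu(\varphi)=[g,\nabla\varphi]$ on $\mathcal T$. By \eqref{control} and Lemma~\ref{weak}(2) with $\Psi=C^{lip}(\mathbb N)$, we conclude that $\mu=\Gamma Kg$.

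Finally, \eqref{Kapprox} shows that $\Gamma K$ is a norm limit of operators of finite rank. It therefore maps closed balls of the Hilbert space $\mathbb L^2$ onto compact sets.
\end{proof}

The approximations satisfy an LDP with a rate function of the same form.

\begin{lem}\label{finite}
For fixed $k$, the sequence $V^N_k$ satisfies the LDP with speed $a_N^2$ and rate function
$$
I_k(\mu):=\inf\left\{\tfrac12\|g\|_{\mathbb L^2}^2:\ \Gamma\Pi_kKg=\mu\right\}.
$$
\end{lem}

\begin{proof}
Define $S:\mathbb L^2\to\mathbb R^d$ by $Sg:=((Kg)_{t_j}(x))_{j\leq k,\,x<k}$. By \eqref{gram}, a summand $\zeta$ in \eqref{zeta} has covariance matrix $SS^*$. So for each $\theta\in\mathbb R^d$,
$$
\frac1{a_N^2}\log\mathbb Ee^{a_N^2\theta\cdot\zeta^N}=\frac1{\varepsilon_N^2}\log\mathbb Ee^{\varepsilon_N\theta\cdot\zeta}\longrightarrow\tfrac12\|S^*\theta\|_{\mathbb L^2}^2.
$$
When such a limit is finite and differentiable on $\mathbb R^d$, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the LDP with its Legendre transform as good rate function. At a point $v$, this transform equals $\inf\{\frac12\|g\|_{\mathbb L^2}^2:Sg=v\}$. Indeed, both quantities are $\frac12\|S^*\theta_0\|_{\mathbb L^2}^2$ if $v=SS^*\theta_0$, and both are infinite if $v$ is outside the common range of $S$ and $SS^*$. The linear map that sends $\zeta^N$ to $V^N_k$ sends $Sg$ to $\Gamma\Pi_kKg$, so the claim follows from the contraction principle.
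\end{proof}

\subsection{The upper and lower bounds}

\begin{proof}[Proof of Theorem~\ref{MDP}]
Let $A\subset\mathbb D$ be measurable.

\textit{Upper bound.} We may assume that $\inf_{\overline A}I>0$. Take $0<c<\inf_{\overline A}I$. The compact set $\{I\leq c\}$ is disjoint from $\overline A$, and hence from $A^{2\delta}$ for some $\delta>0$. By \eqref{Kapprox}, for large $k$ we have $\|\Gamma\Pi_kKg-\Gamma Kg\|_T\leq\delta$ whenever $\frac12\|g\|_{\mathbb L^2}^2\leq c$. No such $g$ can then satisfy $\Gamma\Pi_kKg\in A^\delta$, so $I_k\geq c$ on $A^\delta$. By \eqref{compare} and Lemma~\ref{finite},
$$
\Pbar(\widetilde L^N\in A)\leq e^{-c}+e_k(\delta).
$$
Let $k\to\infty$ and then $c\uparrow\inf_{\overline A}I$.

\textit{Lower bound.} Let $\mu\in A^o$ have finite rate, and write $\mu=\Gamma Kg$. Choose $\delta>0$ such that $A$ contains the open ball of radius $2\delta$ about $\mu$, and let $O$ be the open ball of radius $\delta$ about $\mu$. Then
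$$
\mathbb P(V^N_k\in O)\leq\mathbb P(\widetilde L^N\in A)+\mathbb P\big(\|\widetilde L^N-V^N_k\|_T>\delta\big).
$$
For large $k$ we have $\Gamma\Pi_kKg\in O$, so $\inf_OI_k\leq\frac12\|g\|_{\mathbb L^2}^2=I(\mu)$. By Lemma~\ref{finite},
$$
e^{-I(\mu)}\leq\liminf_{N\to\infty}\mathbb P(\widetilde L^N\in A)^{1/a_N^2}+e_k(\delta).
$$
Let $k\to\infty$ and take the supremum over $\mu$.

This proves the LDP in $\mathbb D$. The inclusion into $D([0,T],\mathbb H^{-1}(\mathbb N))$ is continuous and measurable, and $I=\infty$ outside $\mathbb D$. By the contraction principle, the LDP holds in the larger space with the same good rate function.
\end{proof}

\section{Proof of the Corollary}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor}]
The map $\mu\mapsto\<\mu,\ell\>$ is continuous and sends $L^N-\mathcal L$ to $\overline Z^N-m$. It remains to identify the images of the limit and of the rate function.

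Let $w$ be $G$ or $Kg$, and let $\mu=\Gamma w$. Pairing $\mu=w+\mathcal A\mu$ with $1$ gives $\<\mu_t,1\>=\<w_t,1\>=0$. Pairing it with $\ell$ then shows that $\eta:=\<\mu,\ell\>$ solves
$$
\eta_t=\<w_t,\ell\>+\int_0^t\beta_s\int_0^sh(s-u)\,d\eta_u\,ds.
$$
By \eqref{H} and Gronwall's inequality, this equation determines $\eta$.

By \eqref{series}, $\<G_t,\ell\>=\mathbb W(\one_{[0,t]})$. This is a continuous Gaussian martingale with variance $m_t$, so it has the form $\int_0^t\sqrt{\lambda_s}\,d\overline B_s$. The first assertion follows.

Likewise, $\<(Kg)_t,\ell\>=\int_0^t\lambda_s\<\mathcal L_s,g(s)\>\,ds$. Thus $\eta=\<\Gamma Kg,\ell\>$ if and only if $\eta$ is absolutely continuous, $\eta_0=0$, and
$$
\<\mathcal L_t,g(t)\>=\frac1{\lambda_t}\left(\dot\eta_t-\beta_t\int_0^th(t-s)\,d\eta_s\right)\qquad\text{for a.e. }t.
$$
By the Cauchy--Schwarz inequality, $\frac12\|g\|_{\mathbb L^2}^2$ is smallest under this constraint when $g(t,x)$ does not depend on $x$. The minimum is $J(\eta)$, and the contraction principle gives the second assertion.
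\end{proof}

\end{document}
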